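\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}

\title{On linearity of $R$-standard groups\\ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jaikin-Zapirain showed that finitely generated standard groups over a
commutative Noetherian local pro-$p$ domain $R$ of characteristic $0$
are $R$-linear. We give a short proof, based on the classical theorems
of Ado and Cohen, which does not use finite generation.
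\end{abstract}

\section{Introduction}\label{intro}
Throughout, $R$ is a commutative Noetherian local pro-$p$ domain of
characteristic $0$, with maximal ideal $\m$ and field of fractions $K$.
Thus $R$ contains $\Z_p$ and is compact in the $\m$-adic topology.
A \textbf{formal group law} of dimension $d$ over $R$ is a tuple
$\F=(F_1,\ldots,F_d)$ of elements of $R[[X,Y]]$ satisfying
$$\F(X,0)=\F(0,X)=X,\qquad \F(\F(X,Y),Z)=\F(X,\F(Y,Z)),$$
where $X$, $Y$ and $Z$ are $d$-tuples of variables. For $l\ge1$, the rule
$\x\cdot\y=\F(\x,\y)$ turns the set $(\m^l)^{(d)}$ of $d$-tuples over
$\m^l$ into a pro-$p$ group $G$, called an \textbf{$R$-standard group}
of level $l$. The subsets $G_k=(\m^k)^{(d)}$, $k\ge l$, are open
subgroups of $G$. A profinite group is \textbf{$R$-linear} if it is
topologically isomorphic to a closed subgroup of some $\GL_N(R)$.

Compact $p$-adic analytic groups are $\Z_p$-linear
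\cite[Section 7.3]{DDMS}, and Lubotzky and Shalev \cite{LS} raised the
question of linearity for analytic groups over larger rings. Positive
answers were given for just infinite groups in \cite{Ja02} and for
$\Z_p[[t]]$-perfect groups in \cite{CdS}. Jaikin-Zapirain \cite{Ja} then
proved that every finitely generated $R$-standard group is $R$-linear.
More recently, Casals-Ruiz and Zozaya \cite{CZ} embedded an arbitrary
$R$-standard group, as an abstract group, in $\GL_N$ of an ultrapower of
$\Z_p$. Their result gives linearity over a field, but not
$R$-linearity. Our theorem contains both of the last two results.

\begin{theorem}\label{main}
Every $R$-standard group, finitely generated or not, is $R$-linear.
\end{theorem}

By inducing representations, the same follows for any profinite group
with an open $R$-standard subgroup. This covers the compact $R$-analytic
groups of \cite[Chapter 13]{DDMS}; see Theorem 13.20 there.

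We follow the classical plan for $\Z_p$: apply Ado's theorem, integrate
on an open subgroup, and induce. The obstacle is that Ado's theorem
produces matrices over $K$. Their denominators confine the integrated
representation to a set of the form $(c\m)^{(d)}$, with $0\ne c\in\m$,
and this set is not open when $\dim R>1$. We remove the obstacle by a
single affine substitution in a power series subring of $R$. After it,
the denominators are powers of $p$, and high powers of $\m$ are
$p$-adically small.

Several ingredients come from earlier work. Rescaling variables to make
a power of $\m$ divisible by a given element, restricting scalars to a
power series subring, and working with invariant derivations all appear
in \cite[Sections 2 and 3]{Ja}. Specialization at a point where a given
element does not vanish is the basic tool of \cite{CZ}. We use a small
polydisc around such a point, which keeps the specialization injective,
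and we choose it \emph{after} applying Ado's theorem. As a result, any
faithful representation over $K$ will do. We need none of the
valuations, integral closures, algebraic groups and soluble radicals of
\cite{Ja}, nor Weigel's integral form of Ado's theorem, nor the
Baker--Campbell--Hausdorff formula. The degree bounds, the Lazard
correspondence and the ultrapowers of \cite{CZ} are not needed either.

The substitution is carried out in Section \ref{rings}. Sections
\ref{lie} and \ref{ado} construct a representation of $\F$ by formal
power series. This is classical formal Lie theory (compare
\cite[Part II, Chapter V]{Se}), but we give the proofs, since we have to
control the denominators. In Section \ref{final} we evaluate the series
and obtain Theorem \ref{main}.

\section{An embedding of pro-$p$ domains}\label{rings}
By Cohen's structure theorem \cite[Corollary 31.6]{Na}, $R$ is a
finitely generated module over a subring
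$$P=\Z_p[[t_1,\ldots,t_s]],\qquad s\ge0.$$
For a non-zero matrix $u$ over $P[1/p]$ put $\|u\|=p^{-j}$, where $j$ is
the largest integer such that all entries of $u$ lie in $p^jP$, and put
$\|0\|=0$. This norm on $\M_r(P[1/p])$ is complete, its unit ball is
$\M_r(P)$, and
$$\|u+v\|\le\max(\|u\|,\|v\|),\qquad \|uv\|\le\|u\|\,\|v\|.$$
The aim of this section is the following proposition.

\begin{prop}\label{embed}
Let $0\ne c\in R$. For some $r$ there is an injective ring homomorphism
$\phi\colon R[1/c]\to\M_r(P[1/p])$ whose restriction to $R$ is
continuous from the $\m$-adic topology to the norm topology.
\end{prop}

We begin with a well-known fact.

\begin{lemma}\label{point}
If $0\ne b\in P$, then $b(\z)\ne0$ for some $\z\in(p\Z_p)^{(s)}$.
\end{lemma}
\begin{proof}
The case $s=0$ is trivial. For $s>0$, regard $b$ as a series in $t_s$.
By induction we can choose $z_1,\ldots,z_{s-1}$ at which some
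coefficient does not vanish. Then
$b(z_1,\ldots,z_{s-1},t_s)=t_s^j(b_j+t_sg)$ with $0\ne b_j\in\Z_p$ and
$g\in\Z_p[[t_s]]$. Take $z_s=pb_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
The field $K$ has finite degree $r$ over the field of fractions $E$ of
$P$, so the regular representation embeds $K$ in $\M_r(E)$. Since
$R[1/c]$ is a finitely generated $P$-algebra, we obtain an embedding of
$P$-algebras
$$\mu\colon R[1/c]\to\M_r(P[1/b])$$
for some $0\ne b\in P$. Take $\z$ as in Lemma \ref{point}, and let
$\sigma\colon P\to P$ be the substitution
$$t_i\mapsto z_i+p\,b(\z)\,t_i\qquad(1\le i\le s).$$
This is the automorphism $t_i\mapsto z_i+t_i$ followed by the map which
multiplies the terms of degree $j$ by $(p\,b(\z))^j$. Hence $\sigma$ is
injective and $\sigma(b)\in b(\z)(1+pP)$. In particular $\sigma(b)$ is a
unit of $P[1/p]$, and so $\sigma$ extends to an embedding
$P[1/b]\to P[1/p]$. Define $\phi(u)$ by applying $\sigma$ to the entries
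of $\mu(u)$. Then $\phi$ is an injective ring homomorphism.

It remains to check continuity. Let $\n=(p,t_1,\ldots,t_s)$ be the
maximal ideal of $P$, and write $R=Pw_1+\cdots+Pw_q$. The local ring
$R/\n R$ is finite, so $\m^e\subseteq\n R$ for some $e$. As
$\sigma(\n)\subseteq pP$, for every $j$ we have
$$\phi(\m^{ej})\subseteq\sum_i\sigma(\n^j)\phi(w_i)
\subseteq p^j\sum_iP\phi(w_i).$$
Thus $\|\phi(u)\|\le p^{-j}\max_i\|\phi(w_i)\|$ for all $u\in\m^{ej}$.
\end{proof}

\section{Lie algebra of a formal group law}\label{lie}
Fix a formal group law $\F$ of dimension $d$ over $R$, and write
$\partial_i=\partial/\partial X_i$. Define derivations $D_1,\ldots,D_d$
of $K[[X]]$ by
$$(D_if)(X)=\left.\frac{\partial f(\F(X,Z))}{\partial Z_i}\right|_{Z=0}.$$
By the chain rule, $D_i=\sum_jJ_{ij}\partial_j$, where
$J_{ij}=D_iX_j\in R[[X]]$. Since $\F(0,Z)=Z$, the matrix $J=(J_{ij})$
satisfies $J(0)=1$. Hence $J\in\GL_d(R[[X]])$.

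Let $\lambda\colon K[[X]]\to K[[X,Y]]$ be the left translation
$\lambda f=f(\F(Y,X))$. A derivation $D=\sum_jg_j\partial_j$, with
$g_j\in K[[X]]$, acts on both rings, and we call it \textbf{left
invariant} if $\lambda D=D\lambda$. Each $D_i$ is left invariant, as we
see by differentiating
$$f(\F(\F(Y,X),Z))=f(\F(Y,\F(X,Z)))$$
with respect to $Z_i$ at $Z=0$. Conversely, if $D$ is left invariant,
then putting $X=0$ in $\lambda Df=D\lambda f$ gives $D=\sum_jg_j(0)D_j$.
Left invariance is preserved by commutators. So the left invariant
derivations form a Lie $K$-algebra $\LL$ with basis $D_1,\ldots,D_d$.

For a $d$-tuple $\alpha$ of non-negative integers we use the usual
notation $|\alpha|$, $\alpha!$, $X^\alpha$, $\partial^\alpha$, and we put
$D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$.

\begin{lemma}\label{taylor}
The following statements hold.
\begin{enumerate}
\item For every family $(k_\alpha)$ of elements of $K$ there is exactly
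one $f\in K[[X]]$ such that $(D^\alpha f)(0)=k_\alpha$ for all $\alpha$.
\item The operator $\partial^\alpha$ is a left $R[[X]]$-linear
combination of products $D_{i_1}\cdots D_{i_j}$ with $j\le|\alpha|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The operator $\partial_i$ lowers the order of a series by at most
one, and $D_i-\partial_i$ does not lower it, because $J(0)=1$. So
$D^\alpha-\partial^\alpha$ lowers the order by less than $|\alpha|$. For
$f=\sum f_\beta X^\beta$ this gives
$$(D^\alpha f)(0)=\alpha!\,f_\alpha+
(\text{a linear form in the $f_\beta$ with $|\beta|<|\alpha|$}).$$
As $\alpha!\ne0$ in $K$, the equations have a unique solution, found by
induction on $|\alpha|$.

2. We have $\partial_j=\sum_i(J^{-1})_{ji}D_i$, and each $D_i$ preserves
$R[[X]]$. Now use the Leibniz rule and induction on $|\alpha|$.
\end{proof}

\section{An application of the Ado theorem}\label{ado}
Ado's theorem \cite[Chapter VI]{Jac} says that a finite-dimensional Lie
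algebra over a field of characteristic $0$ has a faithful
finite-dimensional representation over that field. We deduce from it the
next result.

\begin{prop}\label{formal}
There exist $n\ge1$, $0\ne c\in R$ and a series
$\rho(X)=\sum_\alpha\rho_\alpha X^\alpha$, with $\rho_\alpha\in\M_n(K)$
and $\rho_0=1$, such that
\begin{enumerate}
\item $\rho(\F(X,Y))=\rho(X)\rho(Y)$;
\item $\rho_\alpha\in c^{-|\alpha|}\M_n(R)$ for all $\alpha$;
\item there are linear forms $\psi_1,\ldots,\psi_d$ in the matrix
entries, with coefficients in $c^{-1}R$, for which
$$\psi_i(\rho(X)-1)=X_i+\sum_{|\alpha|\ge2}\psi_i(\rho_\alpha)X^\alpha.$$
\end{enumerate}
\end{prop}
\begin{proof}
Let $\theta\colon\LL\to\M_n(K)$ be a faithful representation, and extend
it to the universal enveloping algebra $U$ of $\LL$. The algebra $U$ acts
on $K[[X]]$, and entrywise on $\M_n(K[[X]])$. By Lemma \ref{taylor}(1),
there is $\rho\in\M_n(K[[X]])$ with $(D^\alpha\rho)(0)=\theta(D^\alpha)$
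for all $\alpha$. The ordered monomials $D^\alpha$ span $U$ (the easy
half of the Poincar\'e--Birkhoff--Witt theorem), so
\begin{equation}\label{value}
(u\rho)(0)=\theta(u)\qquad\text{for all }u\in U.
\end{equation}
In particular $\rho_0=1$. Moreover
$(D^\alpha u\rho)(0)=\theta(D^\alpha)\theta(u)
=\bigl(D^\alpha(\rho\,\theta(u))\bigr)(0)$
for all $\alpha$, and therefore $u\rho=\rho\,\theta(u)$. Using left
invariance, we get
$$\left.D^\alpha\lambda\rho\right|_{X=0}
=\left.\lambda D^\alpha\rho\right|_{X=0}
=\rho(Y)\theta(D^\alpha)
=\left.D^\alpha\bigl(\rho(Y)\rho(X)\bigr)\right|_{X=0}.$$
The uniqueness in Lemma \ref{taylor}(1), applied to the coefficient of
each $Y^\beta$, gives $\lambda\rho=\rho(Y)\rho(X)$. This is the first
statement, with $X$ and $Y$ interchanged.

The coefficient of $X_j$ in $\rho$ is $(D_j\rho)(0)=\theta(D_j)$. These
$d$ matrices are linearly independent, so there are $K$-linear forms
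$\psi_i$ with $\psi_i(\theta(D_j))=\delta_{ij}$. Let $0\ne a\in R$ be a
common denominator for the entries of the $\theta(D_j)$ and the
coefficients of the $\psi_i$, and put $c=pa$. Then the third statement
holds.

Finally, Lemma \ref{taylor}(2) and (\ref{value}) give
$$\alpha!\,\rho_\alpha=(\partial^\alpha\rho)(0)\in a^{-|\alpha|}\M_n(R).$$
Since $\alpha!$ divides $p^{|\alpha|}$ in $\Z_p$, the second statement
follows.
\end{proof}

\section{Linearity of standard groups}\label{final}
\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be an $R$-standard group of level $l$ with formal group law
$\F$. Take $\rho$ and $c$ from Proposition \ref{formal}, and then take
$\phi$ from Proposition \ref{embed}. Give $R[1/c]$ the norm
$\|u\|=\|\phi(u)\|$, and let $B$ be its completion. Then $B$ is a
commutative ring, the inclusion $R\to B$ is continuous, and $\phi$
extends to an isometric embedding $B\to\M_r(P[1/p])$. The norm of a tuple
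or a matrix over $B$ will be the largest norm of its entries.

Since $R$ is compact, there is $C\ge1$ which bounds the norm on
$c^{-1}R$, and hence also on $R$. For $j\ge1$, an element of $c^{-j}R$ is
a product of $j$ elements of $c^{-1}R$. Thus
$\|\rho_\alpha\|\le C^{|\alpha|}$ for all $\alpha$. Put
$\delta=1/(2C^3)$, and choose $k\ge l$ such that $\|\x\|\le\delta$ for
all $\x\in G_k$. For these $\x$ we have
$\|\rho_\alpha\x^\alpha\|\le2^{-|\alpha|}$, so the series
$$\rho(\x)=\sum_\alpha\rho_\alpha\x^\alpha$$
converges uniformly. It defines a continuous map $G_k\to\M_n(B)$, with
$\|\rho(\x)\|\le1$ and $\rho(0)=1$.

\emph{The map is multiplicative.} Let $\x,\y\in G_k$. By continuity of
$R\to B$, the series $\F(\x,\y)$ has the same sum in $B$ as in $R$.
Expand $\sum_\alpha\rho_\alpha\F(\x,\y)^\alpha$ without collecting terms.
Each term is the product of some $\rho_\alpha$, of $|\alpha|$
coefficients of $\F$, and of a monomial in $\x,\y$ of some degree
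$j\ge|\alpha|$. Its norm is at most $C^{2|\alpha|}\delta^j\le2^{-j}$, and
there are finitely many terms for each $j$. As the norm is complete and
ultrametric, we may group the terms as we like. Grouping by $\alpha$
gives $\rho(\x\cdot\y)$. Grouping by monomials gives $\rho(\x)\rho(\y)$,
by Proposition \ref{formal}(1).

\emph{The map is injective.} Suppose that $\rho(\x)=1$. By Proposition
\ref{formal}(3), the coordinates of $\x$ satisfy
$x_i=-\sum_{|\alpha|\ge2}\psi_i(\rho_\alpha)\x^\alpha$. Hence
$$\|\x\|\le\max_{j\ge2}C\,(C\|\x\|)^j=C^3\|\x\|^2\le\tfrac12\|\x\|,$$
and so $\x=0$.

Now apply $\phi$ to the entries of $\rho(\x)$. These have norm at most
$1$, so they go to $\M_r(P)$, and we obtain an injective homomorphism
$$G_k\to\GL_{nr}(P)\le\GL_{nr}(R).$$
It is continuous for the norm, and therefore for the $\m$-adic topology,
because $p^jP\subseteq\m^j$. The subgroup $G_k$ is open, so the induced
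representation is a continuous injective homomorphism $G\to\GL_N(R)$,
where $N=nr\,|G:G_k|$. As $G$ is compact, this is a topological
isomorphism onto a closed subgroup.
\end{proof}

\end{document}
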